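\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\we}{\wedge}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Dirac's conjecture, lattice points, and pencils of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac's conjecture asserts that among $n$ non-collinear points in the real plane, one lies on at least $n/2-O(1)$ connecting lines. We obtain the conjectured constant $1/2$ for the configurations formed by the lattice points in a symmetric convex body in $\R^3$, provided that the number of concurrent lines needed to cover them tends to infinity. For ellipsoids and coordinate boxes no proviso is needed. The same bound holds for dilates of star-shaped sets with congruence conditions. For dilates of a fixed convex body the optimal constant is $11\zeta(3)/(16\zeta(2))\approx 0.5024$, so these configurations eventually satisfy the conjecture with no error term. The conjecture for arbitrary point sets remains open.
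\end{abstract}
\maketitle

\section{Introduction}

The distribution of the lines spanned by a finite planar set is one of the oldest subjects in combinatorial geometry. Let $P$ be a set of $n$ points in $\RP^2$, not all collinear. A \emph{connecting line} is a line containing at least two points of $P$, and the \emph{degree} of a point of $P$ is the number of connecting lines through it. Write $D(P)$ for the largest degree. A conjecture going back to Dirac \cite{Dir}, now called the strong Dirac conjecture, states that $D(P)\geq n/2-c$ for an absolute constant $c$; see \cite{BMP,LPS}.

Beck \cite{Beck} and Szemer\'edi and Trotter \cite{ST} proved a linear lower bound. Payne and Wood \cite{PW} obtained $n/37$, and Han \cite{Han} deduced $n/3+1$ from an inequality of Langer \cite{Lan}. De Zeeuw \cite{dZ} conjectured that the \emph{average} degree is at least $3n/8$ when at most $n/2$ points are collinear, and observed that averaging can give no larger constant. In the other direction, Felsner found infinitely many sets with $D(P)\leq n/2-3/2$ (see \cite{LPS}). Lund, Purdy and Smith \cite{LPS} showed that for pseudolines the constant drops to at most $4/9$. So a proof that reaches $1/2$ has to distinguish some points from others, and it has to use the straightness of the lines.

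In this paper we reach the constant $1/2$ for configurations that come from lattices. For a convex body $K\subset\R^3$, symmetric about the origin, let $P(K)\subset\RP^2$ be the set of points represented by nonzero vectors of $K\cap\Z^3$. These sets are a natural place to look for a counterexample. A point has degree less than $(n-1)/2$ only if it lies on a line with four or more points, and $P(K)$ typically has a great many such lines. When $K$ is a large ball the average degree is less than $0.389n$. Suitable hexagonal prisms attain Felsner's bound.

Our main result, Theorem~\ref{main}, says that
$$D(P(K))\geq \bigl(\tfrac12-o(1)\bigr)n,$$
uniformly in $K$, as the number of concurrent lines needed to cover $P(K)$ tends to infinity. For a class of bodies that includes all ellipsoids, all coordinate boxes, and the prisms just mentioned, it suffices that $n\to\infty$; for this class $1/2$ is best possible. Theorem~\ref{star} gives the same bound for dilates of star-shaped sets, with arbitrary congruence conditions. When all the successive minima of $K$ tend to zero, Theorem~\ref{fat} replaces $1/2$ by the sharp constant
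$$\gamma=\frac{11\,\zeta(3)}{16\,\zeta(2)}\approx 0.5024.$$
These are partial results. We do not prove Dirac's conjecture for arbitrary sets, and in Theorems~\ref{main} and \ref{star} the error is $o(n)$ rather than $O(1)$.

The proofs estimate from both sides the quantity
$$b(P)=\sum_\ell\bigl(|\ell\cap P|-1\bigr),$$
where $\ell$ runs over the connecting lines. The lower estimate is known: by theorems of Yoshinaga \cite{Yos} and Abe \cite{Abe} on the dual line arrangement, $b(P)\geq(\frac14-o(1))n^2$ if some point has degree $o(n)$ and no line contains more than half of the points. The upper estimate is $b(P)\leq \frac12nD(P)+o(n^2)$. We prove it by contracting $K$ into itself, in such a way that $b$ scales like $n^2$, and examining the points that are lost. Thus a point of very small degree forces a point of large degree.

The paper is arranged as follows. Section~\ref{two} contains the lower estimate and its consequence for de Zeeuw's conjecture. In Section~\ref{three} we express $b(P(K))$ in terms of pairs of lattice vectors and count those pairs. In Section~\ref{four} we prove the three theorems and give the extremal examples.

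\section{Points of small degree and the Riemann--Hurwitz formula}\label{two}

Let $\alpha_1,\ldots,\alpha_h\in\C[x,y]$ be pairwise non-proportional linear forms, where $h\geq2$. Let $m_1,\ldots,m_h$ be positive integers with sum $m$. Consider the derivations $\theta$ of $\C[x,y]$ such that $\alpha_i^{m_i}$ divides $\theta(\alpha_i)$ for every $i$, graded by the degree of their coefficients. They form a free module of rank two, and the degrees $d_1\leq d_2$ of a homogeneous basis satisfy $d_1+d_2=m$ \cite{Zie}. These degrees are called the \emph{exponents}.

The next bound is a form of a theorem of Abe \cite{Abe}. We give a short proof by means of pencils.

\begin{lemma}\label{RH}
$d_1\geq\min\bigl\{(m-h+2)/2,\ m-\max_i m_i\bigr\}$.
\end{lemma}

\begin{proof}
Write a derivation of degree $d_1$ in the module as $G\cdot(f\partial_x+g\partial_y)$, where $f$ and $g$ are coprime forms of degree $e$. Let $g_i$ be the multiplicity of $\alpha_i$ in $G$. If $m_i>g_i$, then $\alpha_i^{m_i-g_i}$ divides $F_i=\alpha_i(f,g)$.

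Suppose $e=0$. At most one of the constants $F_i$ is zero, and $g_i\geq m_i$ for all the other indices. Hence $d_1\geq m-\max_i m_i$.

Suppose $e\geq1$. The pencil spanned by $f$ and $g$ defines a map $\CP^1\to\CP^1$ of degree $e$, and each $F_i$ is a fiber. The multiplicity of this map at the point $\alpha_i=0$ is therefore at least $m_i-g_i$. By the Riemann--Hurwitz formula (see, e.g., \cite[Lemma 3.1]{FY}), the multiplicities, each diminished by one, sum to $2e-2$. Thus $\sum_i(m_i-g_i-1)\leq 2e-2$, and so
$$m-h\leq\deg G+2e-2\leq 2d_1-2. \qedhere$$
\end{proof}

Now let $P$ be a non-collinear set of $n$ points, and let $p\in P$ have degree $h$. The points of $P$ define a central arrangement of $n$ planes in $\C^3$, with characteristic polynomial
$$(t-1)\bigl(t^2-(n-1)t+b(P)-n+1\bigr).$$
The other planes cut the plane dual to $p$ in $h$ lines, one for each connecting line $\ell_i$ through $p$. Give these the multiplicities $m_i=|\ell_i\cap P|-1$, so that $m=n-1$. Yoshinaga \cite{Yos} proved that the constant term of the quadratic factor is at least the product of the resulting exponents:
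\begin{equation}\label{yos}
b(P)-n+1\geq d_1d_2.
\end{equation}

\begin{proposition}[cf.\ \cite{Abe}]\label{lower}
Suppose $P$ is a non-collinear set of $n$ points, at most $(n+1)/2$ of them on any line, and some point of $P$ has degree $h$. Then
$$b(P)\geq\frac{(n+1)^2-(h-2)^2}{4}-1.$$
\end{proposition}

\begin{proof}
Here $m_i\leq m/2$ and $h\geq2$, so Lemma~\ref{RH} gives $0\leq d_2-d_1\leq h-2$. Hence $4d_1d_2\geq(n-1)^2-(h-2)^2$. Now apply (\ref{yos}).
\end{proof}

\begin{corollary}\label{average}
Under the same hypotheses, the sum of the degrees of the points of $P\subset\RP^2$ is at least $\frac38\bigl((n+1)^2-(h-2)^2\bigr)$. In particular, de Zeeuw's conjecture holds for every set with a point of degree at most $2+\sqrt{2n+1}$.
\end{corollary}

\begin{proof}
Let $L$ be the number of connecting lines. The sum of the degrees is $b(P)+L$. Melchior's inequality \cite{Mel} states that $\sum_\ell(3-|\ell\cap P|)\geq3$, that is, $2L\geq b(P)+3$. So the sum of the degrees is at least $\frac32(b(P)+1)$.
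\end{proof}

\section{Lattice configurations and primitive pairs}\label{three}

By a \emph{body} we mean a compact convex subset of $\R^3$ that is symmetric about the origin and has nonempty interior. The points of $P(K)$ correspond to the pairs $\pm v$ of primitive vectors in $K$. We abbreviate $|P(K)|$ and $b(P(K))$ to $n(K)$ and $b(K)$.

\begin{definition}
An ordered pair $(u,v)$ of vectors in $\Z^3$ is \emph{primitive} if the vector $u\we v$ is primitive. Equivalently, $u$ and $v$ span a plane and form a basis of its intersection with $\Z^3$.
\end{definition}

\begin{lemma}\label{farey}
Let $K$ be a body, and let $H\subset\R^3$ be a plane through the origin containing $m\geq2$ points of $P(K)$. Then
\begin{enumerate}
\item every primitive vector of $K\cap H$ belongs to a primitive pair in $K\cap H$;
\item $K\cap H$ contains exactly $8(2m-3)$ primitive pairs $(u,v)$;
\item exactly $12(m-2)$ of these satisfy $u+v\in K$.
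\end{enumerate}
\end{lemma}

\begin{proof}
Arrange the $2m$ primitive vectors of $K\cap H$ in cyclic order. If $u$ and $v$ are consecutive, the triangle with vertices $0,u,v$ lies in $K$, and hence contains no further lattice point. So $(u,v)$ is primitive, which proves (1).

Identify $H\cap\Z^3$ with $\Z^2$. The edges of the Farey tessellation of the hyperbolic plane are the pairs $\{[u],[v]\}$ with $(u,v)$ primitive. Its triangles are the corresponding triples $\{[u],[v],[u+v]\}$. If $m\geq 3$, our $m$ points are the vertices of an ideal polygon whose sides are Farey edges. The tessellation divides this polygon into $m-2$ triangles with $2m-3$ edges. By convexity of the polygon, these include all Farey edges and triangles with vertices among the $m$ points. The same counts hold if $m=2$. Each edge comes from $8$ primitive pairs, and each triangle from $12$.
\end{proof}

Since $(2m-3)-(m-2)=m-1$, summation over all planes gives
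\begin{equation}\label{pairs}
b(K)=\tfrac18\,\#\{(u,v): u,v\in K\}-\tfrac1{12}\,\#\{(u,v): u,v,u+v\in K\},
\end{equation}
where only primitive pairs are counted.

To obtain estimates that are uniform in $K$, we work with a sequence of bodies $K$ such that $P(K)$ is non-collinear and $n=n(K)\to\infty$. We suppress the index, and allow implied constants to depend on the sequence.

Let $\lambda_1\leq\lambda_2\leq\lambda_3\leq1$ be the successive minima of $K$, and put $R_i=1/\lambda_i$. The lattice $\Z^3$ has a basis with $e_i\in\frac32\lambda_iK$, and $\vol K\leq8R_1R_2R_3$ by Minkowski's second theorem; see \cite{Cas} for both facts. We use coordinates in this basis. For $v\in K$, the convex hull of $\pm v$ and two of the three pairs $\pm\frac23R_ie_i$ lies in $K$. Comparing volumes, we find an absolute constant $C$ such that
\begin{equation}\label{box}
\tfrac23R_ie_i\in K\qquad\text{and}\qquad K\subseteq\prod_{i=1}^3[-CR_i,CR_i].
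\end{equation}
In particular $R_1\to\infty$.

\begin{definition}
The sequence has \emph{type} $j\in\{1,2,3\}$ if $R_i\to\infty$ for $i\leq j$ and $R_i$ is bounded for $i>j$.
\end{definition}

Every sequence has a subsequence of some type. For a sequence of type $j$, write vectors as $(x,\omega)$ with $x\in\R^j$ and $\omega\in\R^{3-j}$. Given a body $K'\subseteq K$ and $\omega,\eta\in\Z^{3-j}$, define the convex sets
\begin{align*}
K'_\omega&=\{x\in\R^j:(x,\omega)\in K'\},\\
K'_{\omega,\eta}&=\{(x,y)\in K'_\omega\times K'_\eta: x+y\in K'_{\omega+\eta}\}.
\end{align*}
We call the $K'_\omega$ \emph{layers}. By (\ref{box}), they are empty for $\omega$ outside a fixed finite set. If $j=3$ there is a single layer, $K'_0=K'$.

\begin{proposition}\label{count}
For a sequence of type $j$ there are constants $a_\omega$ and $\beta_{\omega,\eta}$ such that, uniformly over all bodies $K'\subseteq K$,
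\begin{align*}
n(K')&=\tfrac12\sum_\omega a_\omega\vol K'_\omega+o(n),\\
b(K')&=\sum_{\omega,\eta}\beta_{\omega,\eta}\Bigl(\tfrac18\vol K'_\omega\vol K'_\eta-\tfrac1{12}\vol K'_{\omega,\eta}\Bigr)+o(n^2).
\end{align*}
Volumes are taken in $\R^j$ and $\R^{2j}$. If $j=3$, then $a_0=1/\zeta(3)$ and $\beta_{0,0}=1/(\zeta(2)\zeta(3))$.

Moreover $P(K)$ contains a point of degree $o(n)$. If $j=1$, it contains a point of bounded degree.
\end{proposition}

\begin{proof}
Put $u=(x,\omega)$ and $v=(y,\eta)$. By (\ref{pairs}), the two formulas follow once we show that
\begin{itemize}
\item a convex set $S\subseteq K_\omega$ contains $a_\omega\vol S+o(n)$ integer points $x$ with $u$ primitive;
\item a convex set $S\subseteq K_\omega\times K_\eta$ contains $\beta_{\omega,\eta}\vol S+o(n^2)$ integer points $(x,y)$ with $(u,v)$ primitive.
\end{itemize}
Suppose that $j=1$ and $\omega,\eta$ are linearly dependent, or that $j=2$ and $\omega=\eta=0$. Then both layers lie in one plane through the origin. By Lemma~\ref{farey} they contain at most $16n$ primitive pairs, and we take $\beta_{\omega,\eta}=0$. We exclude such $(\omega,\eta)$ from now on.

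Let $j=1$. The layer $\omega=0$ contains at most two primitive vectors, and we take $a_0=0$. For $\omega\neq0$, primitivity of $u$ is a periodic condition on $x$ with a positive density $a_\omega$. This gives the first count, and shows that the interval $K_\omega$ has length $O(n)$. One coordinate of $u\we v$ is the nonzero constant $\det(\omega,\eta)$, so primitivity of $(u,v)$ is also a periodic condition. This gives the second count, with error $O(n)$.

Let $j\geq2$, and put $R=R_1\cdots R_j$. Fix $M$. The condition that no prime $p\leq M$ divides $u$, or $u\we v$, is periodic, with a density that decreases as $M$ grows. The boundary of $S$ meets $O(R/R_j)$ unit cubes in the first count, and $O(R^2/R_j)$ in the second. So the counts for these truncated conditions hold with errors $o(R)$ and $o(R^2)$. We may let $M\to\infty$, provided that the proportion of points in the box (\ref{box}) for which some prime $p>M$ divides $u$, respectively $u\we v$, is $O(1/M)+o(1)$ in each layer or pair of layers. We check this in three cases.

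\emph{Single vectors.} If $\omega\neq0$, no large prime divides $u$. If $\omega=0$, discard the $o(R)$ vectors with $x_j=0$. A prime dividing one of the remaining vectors is $O(R_j)$, so it divides $O(R/p^2)$ of them. Now sum over $p>M$.

\emph{Pairs, $j=2$.} Up to sign, two of the coordinates of $u\we v$ form the vector $\eta x-\omega y$. This vector lies in a box with sides $O(R_1)$ and $O(R_2)$. It takes each value $O(R)$ times, because $(\omega,\eta)\neq(0,0)$. So the estimate follows from the one for single vectors.

\emph{Pairs, $j=3$.} There are $O(p^4)$ linearly dependent pairs modulo $p$. Hence a prime $p\leq CR_3$ divides $u\we v$ for $O(R^2/p^2)$ pairs. To deal with the primes $p>CR_3$, put $w=u_2v_3-u_3v_2$ and discard the $o(R^2)$ pairs with $u_3w=0$. Fix $u$ and $v_3$. If $p$ divides $u\we v$, then $p$ divides $w$, so $p=O(R_2^2)$. Since $p$ does not divide $u_3$, both $v_1$ and $v_2$ are determined modulo $p$. Each $w$ has $O(\log R_2)$ prime factors. The number of pairs $(v_1,v_2)$ in question is therefore at most a constant times
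$$\sum_{v_2}\ \sum_{p\mid w,\ p>CR_3}\Bigl(\frac{R_1}{p}+1\Bigr)\ll\sum_p\frac{R_1}{p}\Bigl(\frac{R_2}{p}+1\Bigr)+R_2\log R_2\ll\frac{R_1R_2}{R_3}+R_1\log R_2,$$
where the middle sum is over the primes with $CR_3<p=O(R_2^2)$. This is $o(R_1R_2)$, as required.

The limiting densities are products of local densities. In particular $a_0=1/\zeta(j)$, and for $j=3$ we have $\beta_{0,0}=\prod_p(1-p^{-3})(1-p^{-2})$. By (\ref{box}), $\vol K_0\asymp R$ and $n=O(R)$. Hence $n\asymp R$, and the errors are as stated.

Finally, $e_1\in K$ far enough along the sequence. A connecting line through $[e_1]$ is determined by the last two coordinates of another lattice vector in $K$. So the degree of $[e_1]$ is $O(R_2R_3)$. This is bounded if $j=1$, and is $O(n/R_1)$ if $j\geq2$.
\end{proof}

\begin{remark}\label{congruences}
The sieve is unchanged if $u$ and $v$ are confined to given residue classes modulo a fixed integer; only the densities change. Apply this to the dilates $tB$ of a ball $B$, a sequence of type $3$, and approximate by step functions. It follows that for every Riemann integrable function $\varphi$ on $B\times B$, the quantity $t^{-6}\sum\varphi(u/t,v/t)$ converges as $t\to\infty$. Here the sum is over the primitive pairs in $tB$ that lie in the given classes.
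\end{remark}

\section{Contractions and Dirac's bound}\label{four}

The following observation turns information about $b$ into information about the largest degree.

\begin{lemma}\label{shrink}
Consider a sequence of sets $P$ with $n=|P|\to\infty$. Suppose that for each fixed $\mu\in(0,1)$ there are subsets $P'\subseteq P$ with
$$|P'|=\mu n+o(n)\qquad\text{and}\qquad b(P')=\mu^2b(P)+o(n^2).$$
Then $nD(P)\geq2b(P)-o(n^2)$.
\end{lemma}

\begin{proof}
Adding a point to a set increases $b$ by the degree of that point in the enlarged set. Adding the points of $P\setminus P'$ one at a time, we get $b(P)-b(P')\leq D(P)\,(n-|P'|)$. Dividing by $1-\mu$ gives $nD(P)\geq(1+\mu)b(P)-o(n^2)$. Since $b(P)\leq n^2$, we may let $\mu\to1$.
\end{proof}

\begin{definition}
A body $K$ is \emph{untwisted} if there is a linear projection of $\R^3$ that maps $K$ into itself and whose kernel is spanned by a shortest nonzero lattice vector. Here length is measured in the norm with unit ball $K$.
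\end{definition}

Every ellipsoid is untwisted, by orthogonal projection with respect to its quadratic form. A body symmetric in the three coordinate planes is also untwisted, since one of the coordinate vectors is then a shortest vector.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an integer $h_0$ with the following property. Let $K$ be a body such that $P(K)$ is non-collinear and has $n$ points. Suppose that either
\begin{enumerate}
\item $P(K)$ cannot be covered by $h_0$ concurrent lines, or
\item $K$ is untwisted and $n\geq h_0$.
\end{enumerate}
Then $D(P(K))\geq(\frac12-\varepsilon)n$.
\end{theorem}

\begin{proof}
Suppose not. Choose a counterexample $K$ for each $h_0$; then $n\to\infty$. Pass to a subsequence of some type $j$ along which the same one of the two hypotheses holds.

No line contains more than $n/2$ points of $P(K)$, since a point off such a line would have degree greater than $n/2$. By Proposition~\ref{count}, some point has degree $o(n)$. So Proposition~\ref{lower} gives
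\begin{equation}\label{quarter}
b(K)\geq\bigl(\tfrac14-o(1)\bigr)n^2.
\end{equation}

We claim that, far enough along the sequence, there is a linear projection $\Pi$ with kernel $\R^j\times\{0\}$ such that $\Pi K\subseteq K$. If $j=3$, take $\Pi=0$. If $j=2$, choose $z\in K$ with largest third coordinate and put $\Pi v=(v_3/z_3)z$. If $j=1$, some point has bounded degree, so hypothesis (1) fails and $K$ is untwisted. By (\ref{box}), the second and third coordinates of a shortest vector are at most $CR_2/R_1$ in absolute value. This is eventually less than $1$, so the shortest vectors are $\pm e_1$, and the claim follows.

Fix $s\in(0,1)$ and put
$$K'=\{sv+(1-s)\Pi v: v\in K\}.$$
This is a body, and $K'\subseteq K$ by convexity. We have $\Pi(x,\omega)=(\sigma(\omega),\omega)$ for a linear map $\sigma$. Therefore
$$K'_\omega=sK_\omega+(1-s)\sigma(\omega).$$
Since $\sigma(\omega+\eta)=\sigma(\omega)+\sigma(\eta)$, the set $K'_{\omega,\eta}$ is likewise a translate of $sK_{\omega,\eta}$. Applying Proposition~\ref{count} to $K$ and to $K'$, we obtain
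$$n(K')=s^jn+o(n),\qquad b(K')=s^{2j}b(K)+o(n^2).$$
Lemma~\ref{shrink} now gives
\begin{equation}\label{upper}
nD(P(K))\geq2b(K)-o(n^2).
\end{equation}
Together with (\ref{quarter}), this contradicts the choice of the bodies $K$.
\end{proof}

\begin{example}\label{prism}
Let $K=[-k,k]\times X$, where $k\geq2$ is an integer and $X$ is the hexagon with vertices $\pm(0,1)$, $\pm(3,1)$, $\pm(3,2)$. This body is untwisted. The nonzero lattice points of $X$ are its vertices and $\pm(1,0)$, $\pm(1,1)$, $\pm(2,1)$; they form the root system $G_2$. So $P(K)$ consists of $[e_1]$ and $2k+1$ further points on each of six lines through $[e_1]$. Thus $n=12k+7$, and $[e_1]$ has degree $6$.

By symmetry it remains to consider the points $(c,1,0)$ and $(c,0,1)$ with $0\leq c\leq k$. Apart from the line to $[e_1]$, the connecting lines through them correspond to the distinct numbers in the respective lists
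\begin{gather*}
i,\quad i-c,\quad i-2c,\quad i-3c,\quad (i-3c)/2,\\
i,\quad i-c,\quad (i-c)/2,\quad (i-c)/3,\quad (i-2c)/3,
\end{gather*}
where $i\in\Z$ and $|i|\leq k$. Each list contains at most $k+1$ halves of odd integers, and exactly $k$ if $c=k$. The first list contains $2k+1+3c$ integers. The second contains $2k+1+c$ integers and at most $2k$ numbers with denominator $3$. Hence every degree is at most $6k+2=n/2-3/2$. These are the parameters of Felsner's examples, and they show that the constant $1/2$ in Theorem~\ref{main} cannot be increased.
\end{example}

For dilates of a fixed set, convexity can be dropped. Call $U\subset\R^3$ \emph{star-shaped} if $sU\subseteq U$ for $0<s\leq1$.

\begin{theorem}\label{star}
Let $q\geq1$. For each $a\in(\Z/q\Z)^3$, let $U_a\subset\R^3$ be a bounded, Jordan measurable, star-shaped set, possibly empty. Assume that $\vol U_a>0$ for some class $a$ containing a primitive vector. Put
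$$P_t=\{[v]: v\in\Z^3\text{ primitive},\ v\in tU_{v\bmod q}\}.$$
Then $D(P_t)\geq(\frac12-o(1))|P_t|$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Replacing $U_a$ by $U_a\cup(-U_{-a})$ does not change $P_t$, so we may assume $U_{-a}=-U_a$. Let $B$ be a ball about the origin containing every $U_a$. The sieve for single vectors gives $|P_t|\sim c_1t^3$ with $c_1>0$.

For independent $u,v\in B$ and classes $a,a'$, let $2m$ be the number of coprime pairs $(r,s)\in\Z^2$ with $ru+sv\in U_{ra+sa'}$. Let $2m_0$ be the number with $ru+sv\in B$, so that $m_0\geq\max(m,2)$. Put
$$\varphi_{a,a'}(u,v)=\frac{\max(m-1,0)}{8(2m_0-3)},$$
and put $\varphi_{a,a'}=0$ on dependent pairs. By Lemma~\ref{farey}(2), applied to $tB$,
$$b(P_t)=\sum\varphi_{u\bmod q,\,v\bmod q}(u/t,v/t),$$
the sum being over the primitive pairs in $tB$. Each $\varphi_{a,a'}$ is bounded. Near an independent pair, only finitely many $(r,s)$ are relevant. So $\varphi_{a,a'}$ is constant near such a pair, unless some $ru+sv$ lies on the boundary of $B$ or of one of the given sets. The exceptional pairs form a null set, so $\varphi_{a,a'}$ is Riemann integrable. By Remark~\ref{congruences}, $b(P_t)=c_2t^6+o(t^6)$ for some constant $c_2$.

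Every line contains $O(t^2)$ points of $P_t\cup\{[e_1]\}$, and $[e_1]$ has degree $O(t^2)$ in this set. Adjoining $[e_1]$ changes $b$ by $O(t^2)$. Hence Proposition~\ref{lower} gives $c_2\geq c_1^2/4$. Since the $U_a$ are star-shaped, $P_{t'}\subseteq P_t$ for $t'\leq t$. So Lemma~\ref{shrink} applies, with $t'=\mu^{1/3}t$, and the theorem follows.
\end{proof}

For convex bodies that are large in every direction we can determine the optimal constant.

\begin{theorem}\label{fat}
As $\lambda_3(K)\to0$, we have
$$D(P(K))\geq(\gamma-o(1))\,n(K),\qquad\gamma=\frac{11\,\zeta(3)}{16\,\zeta(2)}>\frac12.$$
For Euclidean balls of radius tending to infinity, $D(P(K))/n(K)\to\gamma$.
\end{theorem}

\begin{proof}
A sequence with $\lambda_3\to0$ has type $3$. Let $\tau(K)$ be the probability that $u+v\in K$ when $u$ and $v$ are chosen independently and uniformly in $K$. Proposition~\ref{count} gives
$$\frac{2b(K)}{n^2}=\frac{\zeta(3)}{\zeta(2)}\Bigl(1-\frac23\tau(K)\Bigr)+o(1).$$
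By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the integral
$$\iint\mathbf 1_K(u)\,\mathbf 1_K(v)\,\mathbf 1_K(u+v)\,du\,dv$$
does not decrease when $K$ is replaced by the centered ball of the same volume. Two unit balls whose centers are at distance $r\leq1$ overlap in the fraction $1-\frac34r+\frac1{16}r^3$ of their volume. Hence
$$\tau(K)\leq\int_0^1\Bigl(1-\frac34r+\frac1{16}r^3\Bigr)\,3r^2\,dr=\frac{15}{32}.$$
Inequality (\ref{upper}) holds for every sequence of type $3$, with $\Pi=0$, and the first assertion follows.

Now let $K$ be the ball of radius $t$, and let $u\in K$ be primitive, with $|u|=rt$. Consider a connecting line through $[u]$. By Lemma~\ref{farey}(1), the corresponding plane contains a vector $v\in K$ with $(u,v)$ primitive. Each of the progressions $v+\Z u$ and $-v+\Z u$ has a last term in $K$. Therefore
$$2\deg[u]\leq\#\{v\in K\cap\Z^3:(u,v)\text{ primitive},\ u+v\notin K\}.$$
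For each prime $p$, exactly a proportion $p^{-2}$ of the classes $v$ modulo $p$ satisfy $u\we v\equiv0$. Sieve by the primes up to $M$, let $t\to\infty$, and then let $M\to\infty$. Since $n\sim\vol K/(2\zeta(3))$, we obtain, uniformly in $u$,
\begin{equation}\label{profile}
\deg[u]\leq\frac{\zeta(3)}{\zeta(2)}\Bigl(\frac34r-\frac1{16}r^3\Bigr)n+o(n).
\end{equation}
The main term is largest at $r=1$, where it equals $\gamma n$.
\end{proof}

\begin{corollary}
For every body $K$ and all sufficiently large $t$, some point of $P(tK)$ lies on more than $|P(tK)|/2$ connecting lines.
\end{corollary}

\begin{example}
Averaging (\ref{profile}) over a large ball shows that the average degree is at most $\bigl(17\zeta(3)/(32\zeta(2))+o(1)\bigr)n$, which is less than $0.389n$. So none of the three theorems can be proved by estimating the total number of incidences. At most $O(n^{2/3})$ points of this configuration are collinear, and its largest degree exceeds $n/2$ by less than half of one percent.
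\end{example}

\begin{remark}
Theorem~\ref{main} leaves out the bodies that are not untwisted and whose configurations lie on boundedly many concurrent lines. For these, the contraction used in the proof need not map $K$ into itself. Proposition~\ref{count} and Corollary~\ref{average} still apply, however. They show that $D(P(K))\geq(\frac38-o(1))n$ for all non-collinear $P(K)$ as $n\to\infty$, and that all these configurations satisfy de Zeeuw's conjecture asymptotically. We do not know whether the constant $1/2$ holds in this remaining case.
\end{remark}

\end{document}
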